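\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
\newcommand{\tO}{\tilde O}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wovp}{w.ov.p.}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\polylog}{polylog}

\title{Fast spectral algorithms without decoupling:\\
short proofs for tensor decomposition and planted sparse vectors}
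\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hopkins, Schramm, Shi, and Steurer (STOC 2016) proved that a random $3$-tensor over $\R^d$ of rank up to $d^{4/3}/\polylog d$ can be approximately decomposed in time $\tO(d^{3.257})$ per component. We give a short proof of this theorem, with the same rank, accuracy, and running time.

The proof rests on a small change to their algorithm. We contract one copy of the tensor with a random vector and restrict the other copies to the hyperplane orthogonal to that vector. The error, originally a third-order matrix chaos, becomes a sum of matrices with independent random signs. The remaining estimates come from a fourth moment, a Gaussian tail bound, and a summation by parts.

With the same tools we give a short proof of their other headline result, the nearly-linear-time recovery of a sparse vector planted in a random subspace of $\R^n$ of dimension up to $\sqrt n/\polylog n$.
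\end{abstract}

\tableofcontents

\section{Introduction}

A sum-of-squares algorithm for an average-case problem often succeeds because one particular random matrix has small norm. Hopkins, Schramm, Shi, and Steurer \cite{HSSS16} showed how to turn such matrices into spectral algorithms that need no semidefinite program and run in time close to the input size. Their algorithms take a few lines to state. The analyses are much longer, because the matrices are polynomials in the input and the same random vectors appear in them several times.

In this paper we remove most of that dependence by using the orthogonal symmetry of the Gaussian distribution. Our main result is a short proof of the tensor decomposition theorem of \cite{HSSS16}. We also treat their theorem on planted sparse vectors, and the two proofs can be read separately. Apart from fast matrix multiplication, we quote only the three textbook tail bounds in Section~\ref{sec:prelim}.

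\subsection{Overcomplete tensor decomposition}

A tensor is overcomplete if it has more components than dimensions. The components are then linearly dependent, and simultaneous diagonalization of slices no longer finds them. For random components, Ge and Ma \cite{GM15} reached rank $d^{3/2}/\polylog d$ in quasi-polynomial time, and \cite{HSSS16} gave the first polynomial-time algorithm for polynomially overcomplete $3$-tensors. The task is as follows.

\begin{problem}[Random tensor decomposition with accuracy $\eta$]\label{prob:tensor}
The input is $\bT=\sum_{i=1}^n a_i^{\otimes 3}$, for independent $a_1,\dots,a_n\sim\cN(0,\frac1d\Id_d)$.
\begin{description}
\item[Single component:] Output a unit vector $x$ with $\max_i\ip{a_i,x}\ge 1-\eta$.
\item[All components:] Output $n$ unit vectors that can be ordered so that $\ip{a_i,x_i}\ge1-\eta$ for all $i$.
\end{description}
\end{problem}

\paragraph{Our results.}
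Suppose that $d\times d$ matrices can be multiplied in time $O(d^\omega)$, and put $R(d)=\min\{d^{1+\omega},d^{3.257}\}$. We give a new proof of the following theorem.

\begin{theorem}[Fast random tensor decomposition \cite{HSSS16}]\label{thm:tensor}
There is a constant $C$ such that, for $d\le n\le d^{4/3}/(\log n)^C$, randomized algorithms solve both versions of Problem~\ref{prob:tensor} with probability $1-o(1)$ and accuracy $\eta\le\tO(n^{3/2}/d^2)$. They take time $\tO(R(d))$ for a single component and $\tO(n\cdot R(d))$ for all components.
\end{theorem}

Section~\ref{sec:techniques} explains the idea, and Section~\ref{sec:tensor} contains the whole proof. Table~\ref{tab:compare} compares it with the original.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs of Theorem~\ref{thm:tensor}.}\label{tab:compare}
\medskip
\begin{tabular}{|p{2.6cm}|p{6.8cm}|p{5cm}|}
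\hline
Step & \cite{HSSS16} & This paper\\ \hline\hline
Cross terms & split by index pattern, third-order decoupling, four matrix Rademacher bounds, truncated matrix Bernstein & two rounds of the matrix Rademacher bound\\ \hline
Diagonal terms & whitening, reduction to isotropic vectors, a theorem on matrices with independent heavy-tailed columns & subtract the trace and compute one fourth moment\\ \hline
Rounding & a lemma on singular vectors, search over vectors and signs & multiply by a Gaussian vector\\ \hline
Testing & three uniform polynomial inequalities quoted from \cite{GM15} & a union bound and summation by parts\\ \hline
\end{tabular}
\end{table}

\subsection{Planted sparse vector in a random subspace}

This problem arose in work of Spielman, Wang, and Wright on dictionary learning \cite{SWW12}. Barak, Kelner, and Steurer \cite{BKS14} solved it by sum-of-squares for constant relative sparsity and dimension of order $\sqrt n$. The algorithm of \cite{HSSS16} loses only logarithmic factors in the dimension.

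\begin{problem}[Planted sparse vector with sparsity $\varepsilon$ and accuracy $\eta$]\label{prob:sparse}
A unit vector $v\in\R^n$ has at most $\varepsilon n$ nonzero entries. The input is any orthogonal basis for the span of $v$ and $d-1$ independent standard Gaussian vectors. Output a unit vector $y$ with $\ip{y,v}^2\ge1-\eta$.
\end{problem}

\paragraph{Our results.}
Here we leave the algorithm of \cite{HSSS16} as it is and shorten the analysis.

\begin{theorem}[Planted sparse vector in nearly-linear time]\label{thm:sparse}
There is a constant $C$ such that, for $d\le\sqrt n/(\log n)^C$ and $0<\varepsilon\le1$, Problem~\ref{prob:sparse} can be solved in time $\tO(nd)$ with probability $1-n^{-\omega(1)}$ and accuracy $\eta\le O(\varepsilon)+o(1)$.
\end{theorem}

This implies the original statement, in which the accuracy is $O(\varepsilon^{1/4})+o(1)$. The proof is in Section~\ref{sec:sparse}. We do not revisit the result of \cite{HSSS16} on tensor PCA, whose proof is already short.

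\subsection{Related work}

The closest work is \cite{HSSS16}, and we keep its architecture. For tensors, we take from it the cubic matrix polynomial, the argument that a Gaussian vector singles out one component, the final test, and the implementation by rectangular matrix products. For sparse vectors, we take the algorithm and the plan of first working in the Gaussian basis. The use of the symmetry $a_i\mapsto-a_i$ to create random signs comes from \cite{GM15,HSSS16}.

Later algorithms handle larger rank but do not attain the running times of Theorem~\ref{thm:tensor}. Ma, Shi, and Steurer \cite{MSS16} reach rank $d^{3/2}/\polylog d$ in polynomial time. Ding, d'Orsi, Liu, Steurer, and Tiegel \cite{DdLST22} do so in time $O(d^{6.05})$, using a larger tensor network that they analyze by index patterns and decoupling. Jha, Mazzali, and Xu \cite{JMX26} go beyond $d^{3/2}$ in subexponential time. Schramm and Steurer \cite{SS17} bound a randomly contracted error tensor as a Gaussian matrix series in the coordinates of the contraction vector. Our series is instead indexed by the components.

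There are also general methods for bounding polynomial random matrices. These include trace moments for tensor networks \cite{MW19}, and decoupling followed by iterated linear inequalities \cite{TW24,BLNvH25}. We change the matrix so that these methods are not needed. Splitting a Gaussian vector along a direction is a classical device, but we do not know of an earlier use of it to simplify this algorithm.

Our analysis of the test uses the upper half of the restricted isometry property, with the union bound of Cand\`es and Tao \cite{CT05}. Restricted isometry and $2\to3$ norms were applied to random overcomplete tensors in \cite{GM17,AGJ14}. For planted vectors, Mao and Wein \cite{MW21} prove sharper, entrywise guarantees by a longer leave-one-out argument. We claim only a shorter proof for Theorem~\ref{thm:sparse}.

\section{Techniques}\label{sec:techniques}

This section is informal, and the proofs do not depend on it.

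\subsection{Overcomplete tensor decomposition}

\paragraph{Background.}
Write $\bT(y)=\sum_i\ip{a_i,y}a_ia_i^\top$. For a Gaussian vector $g$, the matrix of \cite{HSSS16} can be written as
\[
\sum_\ell\gamma_\ell\;\bT(a_\ell)\otimes\bT(a_\ell),\qquad \gamma_\ell=\ip{g,a_\ell}.
\]
Each $\bT(a_\ell)$ is within about $\sqrt n/d$ of $a_\ell a_\ell^\top$. We therefore hope that the matrix is close to $\sum_\ell\gamma_\ell(a_\ell a_\ell^\top)^{\otimes2}$, which reveals the component of largest weight. The largest part of the error is a sum of $n$ terms of norm about $n/d^2$. If their signs were independent, the sum would have norm about $n^{3/2}/d^2$, which is exactly the desired bound. But $\gamma_\ell$ depends on $a_\ell$, and $a_\ell$ appears in every term. This is what leads to decoupling.

\paragraph{Improvements.}
Let $b_\ell$ be the projection of $a_\ell$ onto $g^\perp$. The tensor $\bS=\sum_ib_i^{\otimes3}$ is computable from $\bT$, and so is
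\[
\sum_\ell\gamma_\ell\;\bS(b_\ell)\otimes\bS(b_\ell).
\]
Giving up one dimension moves each component by only about $d^{-1/2}$. In return, reflecting $a_\ell$ in $g^\perp$ now negates $\gamma_\ell$ and changes nothing else. The signs are therefore independent, and the heuristic above becomes a proof.

We also need the traceless parts of the matrices $a_ia_i^\top$ to be nearly orthonormal. The off-diagonal part of their Gram matrix has fourth trace moment $O(n^3/d^4)$. This is small precisely when $n\ll d^{4/3}$, so Markov's inequality suffices.

\subsection{Planted sparse vector in a random subspace}

\paragraph{Background.}
The algorithm weights the rows of the input basis by their centered squared norms. This is easiest to analyze in the basis formed by $v$ and the Gaussian vectors. The delicate step is to show that orthonormalization barely changes the row norms. In \cite{HSSS16} this takes four lemmas on matrix inverses.

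\paragraph{Improvements.}
The two polar factors of a Gaussian matrix are independent. Hence the ratio of a squared row norm before and after orthonormalization has exactly the law $\chi_n^2/n$. Adding $v$ to the subspace is then one Gram--Schmidt step.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Linear algebra and tensors.}
We write $\|\cdot\|$ for the Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. We identify $\R^{d\times d}$ with $\R^{d^2}$, so that $aa^\top$ is $a\otimes a$ and $A\otimes B$ is the map $X\mapsto AXB^\top$. For $u\in\R^{d^2}$, the matrix $uu^\top$ is $d^2\times d^2$. A symmetric $3$-tensor $\bT$ has slices $T_1,\dots,T_d$. We put $\bT(y)=\sum_py(p)T_p$, and we write $\bT(Q,Q,Q)$ for the result of applying a symmetric matrix $Q$ in each mode. Running times count real arithmetic operations and Gaussian samples.

\paragraph{Probability and asymptotic bounds.}
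Throughout, $n$ is large. The notation $\tO$ hides a factor $(\log n)^{O(1)}$ that does not depend on the constant $C$ in the theorems, and $C$ is chosen last. An event holds \emph{with overwhelming probability} (\wovp) if it fails with probability $n^{-\omega(1)}$. We take union bounds over polynomially many such events without comment.

\begin{fact}[{Gaussian polynomials \cite[Theorem 6.7]{Jan97}}]\label{fact:poly}
A polynomial $f$ of degree at most $k$ in independent Gaussians satisfies $\Pr\{|f|>s(\E f^2)^{1/2}\}\le\exp(-c_ks^{2/k})$ for all $s\ge2$, where $c_k>0$ depends only on $k$.
\end{fact}

In particular, if a vector or matrix $F$ has $n^{O(1)}$ entries, each a Gaussian polynomial of bounded degree, then $\|F\|_F^2\le\tO(\E\|F\|_F^2)$ \wovp

\begin{fact}[{Gaussian matrices \cite[Theorem II.13]{DS01}}]\label{fact:gauss}
For $s>0$, a $p\times q$ matrix of independent standard Gaussians has norm greater than $\sqrt p+\sqrt q+s$ with probability at most $e^{-s^2/2}$.
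\end{fact}

\begin{fact}[{Matrix Rademacher bound \cite[Theorem 4.1]{Tro12}}]\label{fact:rad}
For fixed symmetric $D\times D$ matrices $X_i$, independent uniform signs $\sigma_i$, and $s>0$,
\[
\Pr\Big\{\Big\|\sum_i\sigma_iX_i\Big\|>s\Big\|\sum_iX_i^2\Big\|^{1/2}\Big\}\le2De^{-s^2/2}.
\]
\end{fact}

Call a finite family of random symmetric matrices $X_i$ \emph{sign-symmetric} if negating any one member preserves the joint law. Such a family has the same law as $(\sigma_iX_i)_i$. So if the dimension is $n^{O(1)}$, Fact~\ref{fact:rad} gives
\begin{equation}\label{eq:rad}
\Big\|\sum_iX_i\Big\|\le\log n\cdot\Big\|\sum_iX_i^2\Big\|^{1/2}\qquad\text{\wovp}
\end{equation}

\section{Overcomplete tensor decomposition}\label{sec:tensor}

In this section we prove Theorem~\ref{thm:tensor}. Put $\delta=n^{3/2}/d^2$. The hypothesis on $n$ gives
\[
d^{-1/2}\ \le\ \sqrt n/d\ \le\ n/d^{3/2}\ \le\ \delta\ \le\ (\log n)^{-3C/2}.
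\]

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\begin{center}\textbf{Tensor Decomposition on a Random Hyperplane (One Attempt)}\end{center}
\begin{algo}\label{alg:tensor}
Input: $\bT=\sum_ia_i^{\otimes3}$. Goal: a unit vector near some $a_i$.
\begin{itemize}
\item Draw $g,h\in\R^d$ and $X_0\in\R^{d\times d}$ with independent standard Gaussian entries. Let $Q$ be the orthogonal projector onto $g^\perp$. Let $\Pi$ be the orthogonal projector onto the symmetric matrices $X$ with $\Tr X=0$ and $Xg=0$.
\item Compute $\bS=\bT(Q,Q,Q)$ and $G=Q\,\bT(g)\,Q$. Define, without forming them, the matrices
\[
M=\sum_{p,q\in[d]}G_{pq}\,S_p\otimes S_q,\qquad N=\Pi M\Pi .
\]
\item Compute $X=N^kX_0\in\R^{d\times d}$, where $k=\lceil\log^3n\rceil$. If $Xh\ne0$, output $x=Xh/\|Xh\|$.
\end{itemize}
\end{algo}
\end{minipage}}
\end{center}

The core of the proof is that one attempt has a fair chance of finding any given component.

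\begin{theorem}\label{thm:attempt}
With probability $1-o(1)$, the components $a_1,\dots,a_n$ have the following property. For each $j\in[n]$, the output of Algorithm~\ref{alg:tensor} satisfies $\|x-a_j\|\le\tO(\delta)$ with probability $\Omega(1/(n\sqrt{\log n}))$ over $g,h,X_0$.
\end{theorem}

Section~\ref{sec:attempt} derives this theorem from three statements, which are proved in Sections~\ref{sec:cross}--\ref{sec:isolate}. Section~\ref{sec:full} shows how to recognize a successful attempt and bounds the running time.

\subsection{Proof of Theorem~\ref{thm:attempt}}\label{sec:attempt}

Let $\gamma_i=\ip{g,a_i}$ and $b_i=Qa_i$. Define vectors in $\R^{d^2}$ by
\[
U_i=a_ia_i^\top-\frac{\|a_i\|^2}{d}\Id,\qquad u_i=b_ib_i^\top-\frac{\|b_i\|^2}{d-1}Q .
\]
The projector $\Pi$ is given by
\begin{equation}\label{eq:Pi}
\Pi X=X'-\frac{\Tr X'}{d-1}\,Q,\qquad\text{where }X'=\tfrac12Q(X+X^\top)Q .
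\end{equation}
Thus $u_i=\Pi(b_ib_i^\top)=\Pi U_i$. The first statement says that $N$ is nearly a weighted sum of the rank-one matrices $u_iu_i^\top$.

\begin{proposition}[Cross terms]\label{prop:cross}
With overwhelming probability over the components and $g$,
\[
\Big\|N-\sum_i\gamma_iu_iu_i^\top\Big\|\le\tO(\delta),
\]
and for all $i\ne j$,
\begin{equation}\label{eq:small}
|\gamma_i|\le\tO(1),\qquad\|u_i-a_ia_i^\top\|_F\le\tO(d^{-1/2}),\qquad|\ip{u_i,u_j}|\le\tO(1/d).
\end{equation}
\end{proposition}

The second concerns the components alone.

\begin{lemma}[Typical components]\label{lem:typical}
Let $\theta=2\log n/\sqrt d$. Properties (a) and (b) below hold \wovp, and (c) holds with probability $1-o(1)$.
\begin{itemize}
\item[(a)] For all $i\ne j$, we have $\|a_i\|^2=1\pm\tO(d^{-1/2})$ and $|\ip{a_i,a_j}|\le\tO(d^{-1/2})$.
\item[(b)] For all $I\subseteq[n]$ and all unit $x$, we have $\sum_{i\in I}\ip{a_i,x}^2\le(1+\theta\sqrt{|I|})^2$.
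\item[(c)] $\|\sum_iU_iU_i^\top\|\le1+\tO(\sqrt\delta)$.
\end{itemize}
\end{lemma}

The third says that any given weight has a chance to stand out. Let $t=\sqrt{2\log n}$ and $\tau=t+1/t$. Say that $g$ \emph{isolates} $j$ if $\gamma_j\ge\tau+1/t$ and $|\gamma_i|\le\tau$ for all $i\ne j$.

\begin{lemma}[Isolation]\label{lem:isolate}
Fix components satisfying (a). For each $j$, the vector $g$ isolates $j$ with probability $\Omega(1/(nt))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:attempt}]
By Markov's inequality, with probability $1-o(1)$ the components are such that Proposition~\ref{prop:cross} holds \wovp\ over $g$ alone. Fix such components, also satisfying (a)--(c), and fix $j$. With probability $\Omega(1/(nt))$, the vector $g$ isolates $j$ and the conclusions of the proposition hold. Fix such a $g$. It suffices to show that the attempt now succeeds with constant probability.

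\emph{The spectrum of $N$.} Since $u_i=\Pi U_i$, property (c) gives $\|\sum_iu_iu_i^\top\|\le1+\tO(\sqrt\delta)$. We use this twice. First, for $C$ large enough,
\begin{equation}\label{eq:bulk}
\|N-\gamma_ju_ju_j^\top\|\le\tau\big(1+\tO(\sqrt\delta)\big)+\tO(\delta)\le\tau+\frac1{3t}.
\end{equation}
Second, the matrix with columns $u_i$ has norm at most $2$. By \eqref{eq:small} we have $\|u_j\|_F=1\pm\tO(d^{-1/2})$ and
\begin{equation}\label{eq:residual}
\|Nu_j-\gamma_ju_j\|_F\le\tO(\delta)+\Big\|\sum_{i\ne j}\gamma_i\ip{u_i,u_j}u_i\Big\|_F\le\tO(\delta)+2\sqrt n\cdot\tO(1/d)\le\tO(\delta).
\end{equation}
By \eqref{eq:bulk} and interlacing, every eigenvalue of the symmetric matrix $N$ other than the largest has absolute value at most $\tau+1/(3t)$. By \eqref{eq:residual}, some eigenvalue is at least $\gamma_j-\tO(\delta)\ge\tau+2/(3t)$. Hence $|\lambda_i|/\lambda_1\le1-\Omega(1/\log n)$ for all $i>1$.

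The eigenvalues $\lambda_i$ with $i>1$ are at distance at least $2/(3t)$ from $\gamma_j$. So \eqref{eq:residual} also shows that the part of $u_j$ orthogonal to the top unit eigenvector $Z$ has norm $\tO(\delta)$. With the appropriate sign for $Z$, we get $\|Z-a_ja_j^\top\|_F\le\tO(\delta)$.

\emph{Rounding.} With constant probability, $\ip{X_0,Z}\ge1$ and $\|X_0\|_F\le2d$. In that case a positive multiple of $X=N^kX_0$ is within $2d(1-\Omega(1/\log n))^k\le1/d$ of $Z$. This multiple equals $a_ja_j^\top+F$ with $\|F\|_F\le\tO(\delta)$.

Now $\Pr_h\{\ip{a_j,h}\ge\|a_j\|\}>0.15$, while $\Pr_h\{\|Fh\|>10\|F\|_F\}\le0.01$ by Markov's inequality. So with constant probability $Xh$ is a positive multiple of $a_j+Fh/\ip{a_j,h}$, where the second term has norm $\tO(\delta)$. Normalizing gives $\|x-a_j\|\le\tO(\delta)$.
\end{proof}

\subsection{Two symmetries: proof of Proposition~\ref{prop:cross}}\label{sec:cross}

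\begin{proof}
All bounds in this proof hold \wovp\ By Fact~\ref{fact:poly}, $|\gamma_i|\le\tO(1)$ and $\|g\|^2\ge d/2$. Therefore $\|a_i-b_i\|=|\gamma_i|/\|g\|\le\tO(d^{-1/2})$, and the $b_i$ inherit property (a) from the $a_i$. This gives \eqref{eq:small}, because $\|Q\|_F=\sqrt{d-1}$ and $\ip{u_i,u_j}=\ip{b_i,b_j}^2-\|b_i\|^2\|b_j\|^2/(d-1)$.

Put $P_i=b_ib_i^\top=Qa_ia_i^\top Q$. Property (b) with $I=[n]$ gives $\|\sum_iP_i\|\le\tO(n/d)$. Since $\bS=\sum_ib_i^{\otimes3}$ and $G=\sum_\ell\gamma_\ell P_\ell$,
\[
M=\sum_\ell\gamma_\ell\;\bS(b_\ell)\otimes\bS(b_\ell)=\sum_\ell\gamma_\ell\,(P_\ell+E_\ell)\otimes(P_\ell+E_\ell),
\]
where
\[
E_\ell=(\|b_\ell\|^2-1)P_\ell+\sum_{i\ne\ell}\ip{b_i,b_\ell}P_i .
\]

\emph{Negation.} For fixed $\ell$, the terms of the last sum are sign-symmetric, since replacing $a_i$ by $-a_i$ negates only the $i$th term. The sum of their squares is $\sum_{i\ne\ell}\ip{b_i,b_\ell}^2\|b_i\|^2P_i\preceq\tO(1/d)\sum_iP_i$. By \eqref{eq:rad},
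\[
\|E_\ell\|\le\tO(\sqrt n/d)\qquad\text{for all }\ell .
\]

\emph{Reflection.} Expanding the product gives
\[
M-\sum_\ell\gamma_\ell P_\ell\otimes P_\ell=\sum_\ell\gamma_\ell P_\ell\otimes E_\ell+\sum_\ell\gamma_\ell E_\ell\otimes P_\ell+\sum_\ell\gamma_\ell E_\ell\otimes E_\ell .
\]
Reflecting $a_\ell$ in the hyperplane $g^\perp$ preserves the joint law of $g,a_1,\dots,a_n$. It negates $\gamma_\ell$ and fixes the other weights. It also fixes every $b_i$, and hence every $P_i$ and $E_i$. So the terms of each sum on the right are sign-symmetric. Their squares satisfy
\begin{align*}
\Big\|\sum_\ell\gamma_\ell^2P_\ell^2\otimes E_\ell^2\Big\|&\le\tO(n/d^2)\cdot\Big\|\sum_\ell P_\ell\otimes\Id\Big\|\le\tO(n^2/d^3),\\
\Big\|\sum_\ell\gamma_\ell^2E_\ell^2\otimes E_\ell^2\Big\|&\le n\cdot\tO(n^2/d^4),
\end{align*}
and the first bound also holds with the tensor factors exchanged. Both bounds are $\tO(\delta^2)$, so by \eqref{eq:rad} each of the three sums has norm $\tO(\delta)$. To finish, multiply by $\Pi$ on both sides and use $\Pi(P_\ell\otimes P_\ell)\Pi=u_\ell u_\ell^\top$.
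\end{proof}

\subsection{Typical components: proof of Lemma~\ref{lem:typical}}\label{sec:typical}

\begin{proof}
Property (a) follows from Fact~\ref{fact:poly}, since $\E(\|a_i\|^2-1)^2=2/d$ and $\E\ip{a_i,a_j}^2=1/d$.

For (b), let $|I|=m\ge1$ and apply Fact~\ref{fact:gauss} with $s=\sqrt m\log n$. The matrix with columns $(a_i)_{i\in I}$ has norm at most $1+\theta\sqrt m$, except with probability $e^{-m(\log n)^2/2}$. The total failure probability is at most $\sum_{m\ge1}n^me^{-m(\log n)^2/2}=n^{-\omega(1)}$.

For (c), it suffices to bound the norm of the Gram matrix of the $U_i$. By (a), its diagonal entries are at most $\|a_i\|^4\le1+\tO(d^{-1/2})$. Let $H$ be its off-diagonal part, so that $H_{ii}=0$ and $H_{ij}=\ip{a_i,a_j}^2-\|a_i\|^2\|a_j\|^2/d$ for $i\ne j$. We estimate
\[
\E\Tr H^4=\sum_{i,j,k,\ell}\E\,H_{ij}H_{jk}H_{k\ell}H_{\ell i}.
\]

For a symmetric traceless matrix $X$, diagonalizing $X$ shows that $\ip{U_i,X}=a_i^\top Xa_i$ has second moment $2\|X\|_F^2/d^2$. Since $U_i$ is itself symmetric and traceless, the $d^2\times d^2$ matrix $\Sigma=\E\,U_iU_i^\top$ has norm $2/d^2$. By independence, a term with four distinct indices equals
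\[
\E\Tr\big(U_iU_i^\top\,U_jU_j^\top\,U_kU_k^\top\,U_\ell U_\ell^\top\big)=\Tr\Sigma^4\le16/d^6 .
\]
Every other nonzero term has $i=k$ or $j=\ell$. There are at most $2n^3$ such terms. By H\"older's inequality, each is at most
\[
\E H_{12}^4\le\E\ip{a_1,a_2}^8+(\E\|a_1\|^8)^2/d^4=O(d^{-4}).
\]
Hence $\E\|H\|^4\le O(n^4/d^6+n^3/d^4)=O(\delta^2)$. By Markov's inequality, $\|H\|\le\sqrt\delta\log n$ with probability $1-o(1)$.
\end{proof}

\subsection{Isolating a component: proof of Lemma~\ref{lem:isolate}}\label{sec:isolate}

\begin{proof}
As in \cite{HSSS16}, write $g=\xi a_j/\|a_j\|+g'$, where $\xi\sim\cN(0,1)$ is independent of $g'\perp a_j$. Since $e^{-t^2/2}=1/n$, the density of $\xi$ is $\Omega(1/n)$ on $[t+3/t,\,t+4/t]$. So $\xi$ lies in this interval with probability $\Omega(1/(nt))$.

Each $\ip{g',a_i}$ is a centered Gaussian of variance at most $\|a_i\|^2$. With probability at least $1-ne^{-t^2/2}/t=1-1/t$, all of them satisfy $|\ip{g',a_i}|\le t\|a_i\|$. When these two independent events occur, (a) gives $\gamma_j\ge t+3/t-\tO(d^{-1/2})$ and $|\gamma_i|\le t+\tO(d^{-1/2})$ for $i\ne j$. Thus $g$ isolates $j$.
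\end{proof}

\subsection{Full algorithm and proof of Theorem~\ref{thm:tensor}}\label{sec:full}

We test a candidate $x$ by evaluating $\ip{\bT,x^{\otimes3}}=\sum_i\ip{a_i,x}^3$. The next inequality shows both that good candidates pass and that bad ones fail. Write $y_+=\max\{y,0\}$.

\begin{lemma}\label{lem:test}
If (b) holds, then for every nonempty $I\subseteq[n]$ and every unit vector $x$,
\[
\sum_{i\in I}\ip{a_i,x}^3\le\max_{i\in I}\ip{a_i,x}_++\tO(\delta).
\]
\end{lemma}

\begin{proof}
Let $y_1\ge\dots\ge y_m$ be the numbers $\ip{a_i,x}_+$ for $i\in I$, and set $y_{m+1}=0$. Put $f(k)=(1+\theta\sqrt k)^2$, so that $f(0)=1$. By (b), $y_1^2+\dots+y_k^2\le f(k)$, and hence $y_k\le k^{-1/2}+\theta$. Also $0\le f(k)-f(k-1)\le2\theta(k^{-1/2}+\theta)$. Summation by parts gives
\begin{align*}
\sum_{k=1}^my_k^3&=\sum_{k=1}^m(y_k-y_{k+1})(y_1^2+\dots+y_k^2)\le\sum_{k=1}^m(y_k-y_{k+1})f(k)\\
&=y_1+\sum_{k=1}^my_k\big(f(k)-f(k-1)\big)\le y_1+2\theta\sum_{k=1}^n(k^{-1/2}+\theta)^2 .
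\end{align*}
The last term is $O(\theta\log n+n\theta^3)\le\tO(n/d^{3/2})\le\tO(\delta)$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:tensor} can be run in time $\tO(R(d))$.
\end{lemma}

\begin{proof}
Since $\Id-Q$ has rank one, $\bS$ and $G$ can be computed in time $O(d^3)$. By \eqref{eq:Pi}, applying $\Pi$ takes time $O(d^2)$. To apply $M$, write
\[
MX=\sum_qS_q'\,(XS_q),\qquad S_q'=\sum_pG_{pq}S_p .
\]
Computing all the $S_q'$, or all the $XS_q$, is one product of a $d\times d$ and a $d\times d^2$ matrix. The outer sum is one product of a $d\times d^2$ and a $d^2\times d$ matrix. Products of these shapes cost $O(d^{1+\omega})$ by splitting into square blocks, and $O(d^{3.257})$ by Le Gall's algorithm \cite{LG12}. We apply $N$ only $\lceil\log^3n\rceil$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Fix components satisfying (a), (b), and the conclusion of Theorem~\ref{thm:attempt}. Run independent attempts, and \emph{accept} an output $x$ if
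\[
\ip{\bT,x^{\otimes3}}\ge1-\delta(\log n)^c,
\]
where $c$ is an absolute constant. Each test takes time $O(d^3)$.

Suppose that $\|x-a_j\|\le\tO(\delta)$, as in Theorem~\ref{thm:attempt}. By (a), $\ip{a_j,x}^3\ge1-\tO(\delta)$ and $|\ip{a_i,x}|\le\tO(\delta)$ for $i\ne j$. Lemma~\ref{lem:test}, applied to $-x$ and $I=[n]\setminus\{j\}$, gives $\sum_{i\ne j}\ip{a_i,x}^3\ge-\tO(\delta)$. So $x$ is accepted if $c$ is large enough. Conversely, Lemma~\ref{lem:test} with $I=[n]$ shows that every accepted $x$ satisfies
\[
\max_i\ip{a_i,x}\ge1-\eta,\qquad\eta=\delta(\log n)^c+\tO(\delta)\le\tO(n^{3/2}/d^2).
\]
Here we take $C$ large enough that $\eta=o(1)$.

\emph{Single component.} The $n$ success events in Theorem~\ref{thm:attempt} are disjoint by (a). An attempt is therefore accepted with probability $\Omega(1/\sqrt{\log n})$. With probability $1-o(1)$, one of $\lceil\log^2n\rceil$ attempts is accepted, and we return its output.

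\emph{All components.} Make $\lceil n\log^2n\rceil$ attempts. The probability that some component is never found is at most $n\exp(-\Omega(\log^{3/2}n))=o(1)$. Every accepted vector is within $o(1)$ of exactly one component. By (a), two accepted vectors have inner product $1-o(1)$ if they belong to the same component, and $o(1)$ otherwise. Scan the accepted vectors, discarding each one that has inner product above $1/2$ with a vector already kept. Exactly one vector per component remains. The scan takes time $\tO(n^2d)\le\tO(nd^3)$.

In both cases, Lemma~\ref{lem:time} gives the stated running time.
\end{proof}

\section{Planted sparse vector in a random subspace}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:sparse}. The notation is independent of Section~\ref{sec:tensor}. We assume $d\ge2$, since the case $d=1$ is trivial.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
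\begin{center}\textbf{Recovery from Centered Leverage Scores}\end{center}
\begin{algo}[\cite{HSSS16}]\label{alg:sparse}
Input: $W\in\R^{n\times d}$, whose columns are the normalized basis vectors.
\begin{itemize}
\item Let $\ell_i$ be the squared norm of the $i$th row of $W$, and let $A=W^\top\diag(\ell_i-d/n)\,W$.
\item Starting from a Gaussian vector, run $\lceil\log^2n\rceil$ steps of power iteration with $A$. Output $Wu$, where $u$ is the resulting unit vector.
\end{itemize}
\end{algo}
\end{minipage}}
\end{center}

Multiplying by the three factors of $A$ in turn costs $O(nd)$, so the running time is $\tO(nd)$.

Let $\kappa=\sum_iv_i^4$. By Cauchy--Schwarz, $\kappa\ge1/(\varepsilon n)\ge1/n$. Put $m=d-1$. The subspace is the column span of $B=(v\ \ Z)$, where $Z\in\R^{n\times m}$ has independent rows $z_i\sim\cN(0,\frac1n\Id_m)$. Let $r_i=\|z_i\|^2-m/n$. By Fact~\ref{fact:poly}, \wovp\ all $i$ satisfy
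\begin{equation}\label{eq:rows}
\|z_i\|^2\le\tO(d/n),\qquad r_i^2\le\tO(d/n^2).
\end{equation}
Write $\beta=d/\sqrt n\le(\log n)^{-C}$. We take $C$ large enough that each quantity $\tO(\sqrt\beta)$ below is $o(1)$. The first lemma treats the Gaussian basis $B$, and the second relates it to the input.

\begin{lemma}\label{lem:basis}
With overwhelming probability, $\|B^\top B-\Id\|=o(1)$, and both $B^\top\diag(v_i^2)B-\kappa e_1e_1^\top$ and $B^\top\diag(r_i)B$ have norm $O(1/n)+o(\kappa)$.
\end{lemma}

\begin{lemma}\label{lem:leverage}
With overwhelming probability, $\big|\ell_i-v_i^2-\|z_i\|^2\big|\le o(1)\cdot(v_i^2+1/n)$, uniformly in $i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By Lemma~\ref{lem:leverage}, $\ell_i-d/n=v_i^2+r_i+f_i$ with $|f_i|\le o(1)v_i^2+2/n$. Let $y=Bx$ be any unit vector in the subspace. Lemma~\ref{lem:basis} gives $\|x\|=1+o(1)$ and $\ip{y,v}=e_1^\top B^\top Bx=x_1+o(1)$. It also shows that, up to errors $O(1/n)+o(\kappa)$, the sum $\sum_iv_i^2y_i^2$ equals $\kappa x_1^2$, while $\sum_ir_iy_i^2$ and $\sum_if_iy_i^2$ vanish. Therefore, uniformly in $y$,
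\[
\Big|\sum_i(\ell_i-d/n)y_i^2-\kappa\ip{y,v}^2\Big|\le\rho\kappa,\qquad\rho=O(\varepsilon)+o(1).
\]
Equivalently, $\|A/\kappa-ww^\top\|\le\rho$ for the unit vector $w=W^\top v$.

If $\rho>1/4$, any output has accuracy $4\rho$. Otherwise the top eigenvalue of $A/\kappa$ is at least $1-\rho\ge3/4$, and all others have absolute value at most $1/4$. The top unit eigenvector $u_*$ satisfies $\ip{u_*,w}^2\ge1-2\rho$. With overwhelming probability, the normalized starting vector has correlation at least $2^{-\log^2n}$ with $\pm u_*$, and then power iteration returns $\pm u_*$ up to error $o(1)$. Hence $\ip{Wu,v}^2=\ip{u,w}^2\ge1-2\rho-o(1)$.
\end{proof}

\subsection{The Gaussian basis: proof of Lemma~\ref{lem:basis}}

\begin{proof}
Since $\E\|B^\top B-\Id\|_F^2=O(d^2/n)=O(\beta^2)$, the first claim follows from Fact~\ref{fact:poly}.

Split the other two matrices into blocks according to $B=(v\ \ Z)$. Apart from a term $\Id_m/n$ and the block $Y=\sum_ir_iz_iz_i^\top$, they consist of the following four sums of independent centered terms and their transposes. Adding variances gives
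\begin{align*}
\E\Big\|\sum_iv_i^3z_i\Big\|^2&\le\frac{\kappa^{3/2}d}{n},&
\E\Big\|\sum_iv_i^2\big(z_iz_i^\top-\tfrac1n\Id_m\big)\Big\|_F^2&\le\frac{\kappa d^2}{n^2},\\
\E\Big(\sum_ir_iv_i^2\Big)^2&\le\frac{2\kappa d}{n^2},&
\E\Big\|\sum_ir_iv_iz_i\Big\|^2&=O\Big(\frac{d^2}{n^3}\Big).
\end{align*}
Since $\kappa\ge1/n$, all four bounds are $O(\beta\kappa^2)$. By Fact~\ref{fact:poly}, all four sums have norm $o(\kappa)$ \wovp

It remains to bound $\|Y\|$. Let $Y_i=r_iz_iz_i^\top$, and let $Y'=\sum_iY_i'$ be an independent copy of $Y$. The matrices $Y_i-Y_i'$ are sign-symmetric, and $(Y_i-Y_i')^2\preceq2Y_i^2+2Y_i'^2$. By \eqref{eq:rows}, $\sum_iY_i^2\preceq\tO(d^2/n^3)Z^\top Z$, and $\|Z^\top Z\|\le2$ by the first claim. So \eqref{eq:rad} gives $\|Y-Y'\|\le\tO(\beta/n)=o(1/n)$ \wovp

Condition on $Y$ and choose a unit vector $x$ with $|x^\top Yx|=\|Y\|$. The Gaussian polynomial $x^\top Y'x$ has mean $2/n$ and variance $O(d/n^3)$, so it equals $(2+o(1))/n$ \wovp\ Thus $\|Y\|\le|x^\top Y'x|+\|Y-Y'\|\le3/n$.
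\end{proof}

\subsection{Leverage scores: proof of Lemma~\ref{lem:leverage}}

\begin{proof}
Take the polar decomposition $Z=\Phi H$, where $H=(Z^\top Z)^{1/2}$ and $\Phi$ has orthonormal columns. Multiplying $Z$ on the left by an orthogonal matrix preserves its law and fixes $H$. Hence $\Phi$ is uniformly distributed and independent of $H$.

The rows $\phi_i$ of $\Phi$ satisfy $z_i=H\phi_i$. For a fixed unit vector $x$, the variable $\|Hx\|^2=\|Zx\|^2$ has law $\chi_n^2/n$. Conditioning on $\Phi$ shows that $\|z_i\|^2/\|\phi_i\|^2$ has this law too, so it is $1\pm\tO(n^{-1/2})$ \wovp\ Together with \eqref{eq:rows}, this gives
\[
\|\phi_i\|^2=\|z_i\|^2\pm\tO(d/n^{3/2})=\|z_i\|^2\pm o(1/n).
\]

Let $p=\Phi\Phi^\top v$. By rotation invariance, $\Phi^\top v$ has the same law as $\phi_1$. So \wovp\ $\|p\|^2\le\tO(d/n)$ and $|p_i|\le\|\phi_i\|\,\|\Phi^\top v\|\le\tO(d/n)=o(n^{-1/2})$.

The numbers $\ell_i$ are the diagonal entries of the projector $WW^\top$, so we may compute them in any orthonormal basis of the subspace. Using the columns of $\Phi$ together with $(v-p)/\|v-p\|$, we obtain
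\[
\ell_i=\|\phi_i\|^2+\frac{(v_i-p_i)^2}{1-\|p\|^2}=\|z_i\|^2+v_i^2\pm o(1)\cdot(v_i^2+1/n).\qedhere
\]
\end{proof}

\end{document}
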